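\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}

\newcommand{\SR}{{\mathbb R}}
\newcommand{\SZ}{{\mathbb Z}}

\begin{document}

\title[On the failure of Bombieri's conjecture: a short proof]{A short proof of Efraimidis' theorem on the failure of Bombieri's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efraimidis \cite{Ef} obtained a large family of counterexamples to Bombieri's conjecture on univalent functions by proving that
$$
\min_{t\in\SR} \, \frac{n\sin t -\sin(nt)}{m\sin t -\sin(mt)} = \frac{n^3-n}{m^3-m}
$$
when $m>n\geq2$ have the same parity, and also when $n$ is even and $m\geq 2n-1$ is odd. We derive all cases of this theorem from one inequality, which follows from the concavity of the sine and a shift of the variable. No analysis of critical points and no criterion for univalence or starlikeness is needed.
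\end{abstract}

\maketitle

\section{Introduction}

The class $S$ consists of the univalent analytic functions in the unit disk that have an expansion
$$
f(z) = z + a_2z^2 + a_3z^3 + \ldots
$$
By de Branges' theorem \cite{dB} the differences $n-{\rm Re\,}a_n$ are non-negative in $S$, and they all vanish for the Koebe function $K(z)=z/(1-z)^2$. Bombieri \cite{Bom} asked how these differences compare when $f\in S$ tends to $K$ locally uniformly. He conjectured that, for $m,n\geq2$, the two numbers
$$
\sigma_{mn} = \liminf_{f\to K} \frac{n-{\rm Re\,}a_n}{m-{\rm Re\,}a_m}
\qquad \text{and} \qquad
B_{mn} = \min_{t\in\SR} \, \frac{n\sin t -\sin(nt)}{m\sin t -\sin(mt)}
$$
are equal. At multiples of $\pi$ the last quotient is understood as a limit, which may be $+\infty$.

The inequality $\sigma_{mn}\leq B_{mn}$ always holds, by a theorem of Prokhorov and Roth \cite{PR}. Greiner and Roth \cite{GR} found that it is strict for $(m,n)=(3,2)$, and Prokhorov and Vasil'ev \cite{PV} added three more pairs. Later, by means of a variation of the Koebe function, Leung \cite{Le} obtained the estimate
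\begin{equation} \label{Leung}
\sigma_{mn} \leq \frac{(n-1)(2n^2-4n+3)}{(m-1)(2m^2-4m+3)} < \frac{n^3-n}{m^3-m}, \qquad m>n\geq2
\end{equation}
(see also \cite[\S\S 1, 4]{Ef}). A pair $m>n\geq2$ is therefore a counterexample as soon as
\begin{equation} \label{B}
B_{mn} = \frac{n^3-n}{m^3-m}.
\end{equation}
Leung verified \eqref{B} for $n=2$, and for $n=3$ with $m$ odd. The subject of this note is the following result of Efraimidis \cite[Thm.~1]{Ef}, who credits Leung with suggesting cases (a) and (b).

\begin{theorem}[Efraimidis] \label{main}
Formula \eqref{B} holds for integers $m>n\geq2$ in each of the following cases: \\
(a) $m$ and $n$ are odd; \\
(b) $m$ and $n$ are even; \\
(c) $m$ is odd, $n$ is even and $m\geq 2n-1$.
\end{theorem}

Together with \eqref{Leung}, which plays no role in the proof of the theorem, this has an immediate consequence.

\begin{corollary*}[Efraimidis]
In each of the cases (a), (b) and (c) we have $\sigma_{mn}<B_{mn}$, contrary to Bombieri's conjecture.
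\end{corollary*}

To compare our proof with the original one, put
$$
A_n(t) = n-\frac{\sin(nt)}{\sin t} \qquad \text{and} \qquad F_n(t) = \frac{A_n(t)}{n^3-n}.
$$
We keep from \cite{Ef} the reduction of Theorem~\ref{main} to the two inequalities
\begin{equation} \label{steps}
F_{n+2}(t)\leq F_n(t) \quad \text{and} \quad F_{2n-1}(t)\leq F_n(t), \qquad n\geq2, \;\; 0<t<\pi.
\end{equation}
There they are established by unrelated methods. The first is proved by going through the critical points of an auxiliary trigonometric polynomial. The second is deduced from Dieudonn\'e's univalence criterion, after a certain trinomial has been shown to be starlike.

Here we write $A_n(t)$ as a sum of terms $1-\cos(jt)$ and bound the term of highest frequency by a multiple of the whole sum (Lemma~\ref{key}). This bound is a rearrangement of the first inequality in \eqref{steps}, that is, of \cite[Lem.~4]{Ef}, so we do not claim it as a new inequality. Our contribution is that in this form it has a direct proof of a few lines, and that it also gives the second inequality by a single substitution.

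Two later works are closely related, although we use neither. Efraimidis and Pastor \cite{EP} extended \eqref{B} to odd $m\geq81$ and even $n$ with $0.5\leq n/m\leq 0.8194$, by Taylor approximations and numerical estimates; we do not treat that range. Nikolov \cite{Ni2} proved an inequality which in our notation reads $F_{n+1}\leq F_n$ on $[0,\pi/2]$, and which by symmetry gives another route to case (a). It rests on an inequality for Chebyshev polynomials from \cite{Ni1}, whose proof is again a study of critical points.

\section{Auxiliary lemmas}

We begin with the classical expansion of the Dirichlet kernel, whose relevance to the positivity of $A_n$ was pointed out in \cite[\S 2]{Ef}. Let
$$
J_n = \{-(n-1),\, -(n-3),\, \ldots,\, n-3,\, n-1\}.
$$

\begin{lemma} \label{expansion}
For $n\geq2$ we have
\begin{equation} \label{sum}
A_n(t) = \sum_{j\in J_n} \big(1-\cos(jt)\big) \qquad \text{and} \qquad \sum_{j\in J_n} j^2 = \frac{n^3-n}{3}.
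\end{equation}
In particular, $A_n$ is even, $2\pi$-periodic and positive on $(0,\pi)$, and $F_n(t)/t^2\to 1/6$ as $t\to0$.
\end{lemma}

\begin{proof}
The set $J_n$ has $n$ elements and the geometric sum $\sum_{j\in J_n}e^{ijt}$ equals $\sin(nt)/\sin t$, so taking real parts gives the first formula. The second holds for $n=2,3$, and both of its sides increase by $2(n+1)^2$ when $n$ is replaced by $n+2$. Positivity follows because $J_n$ contains $1$ or $2$, and the limit follows from $(1-\cos(jt))/t^2\to j^2/2$.
\end{proof}

The only estimate we need is the following one.

\begin{lemma} \label{key}
For $n\geq2$ and $0<t<\pi$ we have
\begin{equation} \label{top}
1-\cos\big((n-1)t\big) \, \leq \, \frac{3(n-1)}{n(n+1)} \, A_n(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $k=n-1$. Choose a multiple of $2\pi/k$ nearest to $t$ and write
$$
t = s+\frac{2\pi\ell}{k}, \qquad \ell\in\SZ, \quad |s|\leq\frac{\pi}{k}, \quad |s|\leq t<\pi.
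$$
Then $\cos(kt)=\cos(ks)$ and $\sin(kt)=\sin(ks)$. We may assume that $s\neq0$, since otherwise the left-hand side of \eqref{top} is zero.

The integer $2\ell=k(t-s)/\pi$ lies strictly between $-1$ and $k+1$. Hence $0\leq2\ell\leq k$, that is, $0\leq t-s\leq\pi$. Also, $\sin(ks)/\sin s\geq0$ because $|ks|\leq\pi$. By the addition formula $A_n(x)=n-\cos(kx)-\sin(kx)\cot x$, and so
$$
A_n(t)-A_n(s) = \sin(ks)\,(\cot s-\cot t) = \frac{\sin(ks)}{\sin s}\cdot\frac{\sin(t-s)}{\sin t} \geq 0.
$$

At the point $s$ we can estimate \eqref{sum} term by term. The concavity of the sine on $[0,\pi/2]$ gives $|\sin(js/2)|\geq\frac{|j|}{k}|\sin(ks/2)|$ for $|j|\leq k$. Squaring and using $1-\cos x=2\sin^2(x/2)$, we obtain
$$
A_n(t) \geq A_n(s) \geq \sum_{j\in J_n}\frac{j^2}{k^2}\big(1-\cos(ks)\big) = \frac{n(n+1)}{3(n-1)}\big(1-\cos(kt)\big),
$$
which is \eqref{top}.
\end{proof}

\section{Proof of Theorem \ref{main}}

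\begin{proof}[Proof of Theorem \ref{main}]
Fix $t\in(0,\pi)$, omit it from the notation, and let $u_n=1-\cos\big((n-1)t\big)$.

For $n\geq4$, removing the two extreme terms from the sum in \eqref{sum} and applying Lemma~\ref{key} gives
$$
A_{n-2} = A_n-2u_n \geq \left(1-\frac{6(n-1)}{n(n+1)}\right)A_n = \frac{(n-2)(n-3)}{n(n+1)}\,A_n.
$$
After division by $(n-1)(n-2)(n-3)$ this says that $F_{n-2}\geq F_n$.

For $n\geq2$, the identity $\sin\big((2n-1)t\big)=2\sin(nt)\cos\big((n-1)t\big)-\sin t$ can be written as $A_{2n-1}=2n-2(n-A_n)(1-u_n)$. Discarding the term $-2u_nA_n\leq0$ and applying Lemma~\ref{key} gives
$$
A_{2n-1} \leq 2A_n+2nu_n \leq \left(2+\frac{6(n-1)}{n+1}\right)A_n = \frac{4(2n-1)}{n+1}\,A_n.
$$
After division by $2n(2n-1)(2n-2)$ this says that $F_{2n-1}\leq F_n$. Both inequalities in \eqref{steps} are now proved.

In cases (a) and (b) one reaches $m$ from $n$ in steps of $2$. In case (c) one passes first from $n$ to the odd number $2n-1\leq m$ and continues in steps of $2$. In every case $F_m\leq F_n$, which means that
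$$
\frac{n\sin t -\sin(nt)}{m\sin t -\sin(mt)} = \frac{A_n(t)}{A_m(t)} \geq \frac{n^3-n}{m^3-m}, \qquad 0<t<\pi.
$$
By evenness, periodicity and passage to the limit at the multiples of $\pi$, this holds for all real $t$. Equality is attained at $t=0$, since $F_n(t)/F_m(t)\to1$ as $t\to0$ by Lemma~\ref{expansion}. This proves \eqref{B}.
\end{proof}

The constants come out exactly for a simple reason. As $t\to0$ the two sides of \eqref{top} are both asymptotic to $(n-1)^2t^2/2$, while the discarded term $2u_nA_n$ is $O(t^4)$. Thus nothing is lost to leading order at the origin, where the minimum is attained.

\begin{thebibliography}{99}

\bibitem{Bom} E. Bombieri, On the local maximum property of the Koebe function, \emph{Invent. Math.} \textbf{4} (1967), 26--67.

\bibitem{dB} L. de Branges, A proof of the Bieberbach conjecture, \emph{Acta Math.} \textbf{154} (1985), 137--152.

\bibitem{Ef} I. Efraimidis, On the failure of Bombieri's conjecture for univalent functions, arXiv:1612.07242 (2016).

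\bibitem{EP} I. Efraimidis, C. Pastor, Some more counterexamples for Bombieri's conjecture on univalent functions, arXiv:1710.10462 (2017).

\bibitem{GR} R. Greiner, O. Roth, On support points of univalent functions and a disproof of a conjecture of Bombieri, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 3657--3664.

\bibitem{Le} Y. J. Leung, On the Bombieri numbers for the class $S$, \emph{J. Anal.} \textbf{24} (2016), 229--250.

\bibitem{Ni1} G. Nikolov, Some inequalities for Chebyshev polynomials, arXiv:2001.07013 (2020).

\bibitem{Ni2} G. Nikolov, An inequality for Jacobi polynomials: a complement to Finite Increment Theorem, arXiv:2606.25468 (2026).

\bibitem{PR} D. Prokhorov, O. Roth, On the local extremum property of the Koebe function, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{136} (2004), 301--312.

\bibitem{PV} D. Prokhorov, A. Vasil'ev, Optimal control in Bombieri's and Tammi's conjectures, arXiv:math/0410578 (2004).

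\end{thebibliography}

\end{document}
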